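\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\kk}{\mathfrak k}
\newcommand{\q}{\mathfrak q}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The WDVV equations are bi-Hamiltonian and integrable in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Va\v s\'\i\v cek and Vitolo that the WDVV equations are
bi-Hamiltonian for every dimension and every metric. Using strongly skew-adjoint operators,
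we show that their Lenard-Magri scheme never stops, and we find all their local
integrals of motion.
\end{abstract}

\section{Introduction}

For thirty years the Hamiltonian theory of the WDVV equations \cite{Dub96},
\begin{equation}\label{wdvv}
F_{1\alpha\beta}=\eta_{\alpha\beta},\qquad
\sum_{\mu,\nu}F_{\alpha\beta\mu}\eta^{\mu\nu}F_{\nu\gamma\delta}
=\sum_{\mu,\nu}F_{\alpha\gamma\mu}\eta^{\mu\nu}F_{\nu\beta\delta},
\end{equation}
has advanced mostly one dimension at a time. Here $F=F(t^1,\dots,t^N)$, its subscripts are
derivatives, and $\eta$ is a constant non-degenerate symmetric matrix. The equations can be
rewritten as $N-2$ systems of conservation laws in $N(N-1)/2$ unknowns.
For $N=3$, compatible Poisson structures of orders 1 and 3 were found in \cite{FGMN97}.
For $N=4$, the first was found in \cite{FM97} and the second in \cite{PV15}.
These papers concern the antidiagonal $\eta$.

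Va\v s\'\i\v cek and Vitolo \cite{VV21} treated all $\eta$ for $N=3$, and examples with
$N=4,5$, by computer algebra. They conjectured that for every $N$ the systems are bi-Hamiltonian,
with a homogeneous third order operator in canonical form, and a first order operator which is local
if $\eta_{11}=0$ and of Ferapontov type \cite{Fer91} otherwise.
The third order operator has since been obtained for all $N$ in \cite{OV25}.
Compatibility conditions for such pairs, and further examples, are studied in \cite{LOV26}.
To our knowledge, the first order operator has remained unknown for general $N$.

Here we prove the conjecture, with closed formulas for both operators
(Theorems \ref{pair} and \ref{main}(a)). We also prove that the systems are integrable:
there are $N-1$ infinite Lenard-Magri sequences, which together with the
affine functionals span all local integrals of motion (Theorem \ref{main}(b)--(e)).
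The same holds for the oriented associativity equations
\begin{equation}\label{oae}
F^\gamma_{1\beta}=\delta^\gamma_\beta,\qquad
\sum_\mu F^\mu_{\alpha\beta}F^\delta_{\mu\gamma}=\sum_\mu F^\mu_{\alpha\gamma}F^\delta_{\mu\beta},
\end{equation}
for which we obtain a local pair of orders 1 and 2. For these equations, a first order and a
non-local third order structure were known when $N=3$ \cite{PS14,PV19}.

Compatibility comes from subtracting the inverses of two affine Poisson structures.
The Lenard-Magri sequences come from the method of De Sole, Kac and Turhan \cite{DSKT14}:
the obstruction to the next step is itself a Casimir, so it can be excluded by its degree.
That method needs a local strongly skew-adjoint operator, and our first order operator for
\eqref{wdvv} has a non-local term when $\eta_{11}\neq0$.
We therefore apply the method to \eqref{oae}, and restrict the result to \eqref{wdvv}.

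We work over $\CC$ and assume $N\geq3$.

\section{A lemma on symplectic operators}\label{sec2}

Let $M$ be an affine space with coordinates $u_1,\dots,u_n$ and space of directions $T$.
Let $\mathcal O(U)$ be the ring of holomorphic functions on a ball $U\subset M$. We use
the algebra of differential functions
$$
\V=\mathcal O(U)\big[u_i^{(k)}\,\big|\,1\leq i\leq n,\ k\geq1\big],
$$
with total derivative $\partial f=f'$. For a vector space $L$ we put $L_\V=L\otimes\V$.
Products of operators are always compositions.

A matrix pseudodifferential operator is \emph{rational} if its entries are quotients of
differential operators. Following \cite{DSK13}, a \emph{Poisson structure} is a skew-adjoint
rational operator from $T^*$ to $T$ which satisfies the Jacobi identity. It is \emph{local}
if it is a differential operator. The Jacobi identity is quadratic in the operator. It is the usual one for
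local operators, and for operators of Ferapontov type it agrees with that of \cite{Fer91},
see \cite{CLV20}. We shall verify it by the following criterion, which holds over any algebra of
differential functions that is a domain.

\begin{theorem}[{\cite[Sec.~6.1]{DSK13}}]\label{dsk}
Let $S$ be an invertible skew-adjoint rational operator.
Then $S^{-1}$ is a Poisson structure if and only if, for all $i,j,k$,
\begin{equation}\label{sympl}
\sum_{m\geq0}\Big(\frac{\partial S_{ki}(\mu)}{\partial u_j^{(m)}}\lambda^m
-\frac{\partial S_{kj}(\lambda)}{\partial u_i^{(m)}}\mu^m
+(-\lambda-\mu-\partial)^m\frac{\partial S_{ij}(\lambda)}{\partial u_k^{(m)}}\Big)=0 .
\end{equation}
Here each of the three sums is viewed in
$\V[[\lambda^{-1},\mu^{-1},(\lambda+\mu)^{-1}]][\lambda,\mu]$.
\end{theorem}

Let $\g$ be a finite-dimensional Lie algebra with a non-degenerate invariant symmetric form
$\langle\cdot\,,\cdot\rangle$, and let $r\in\{1,2\}$. If $r=1$, put $\p=\g$. If $r=2$, let $\kk$ and $\p$ be
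the $+1$ and $-1$ eigenspaces of an involutive automorphism preserving the form.
Suppose that $M$ is an affine subspace of $\p$. Denote by $\iota:T\to\p$ the inclusion, by $C\in\p_\V$ the
tautological element, and put
$$
D=\operatorname{ad}C,\qquad E=D(\partial^{-1}D)^{r-1},\qquad \omega=\iota^*E\iota .
$$
Note that $E$ is a skew-adjoint operator on $\p$.

\begin{lemma}\label{key}
Suppose that $\omega$ is invertible, and that there is a $\V$-linear projection
$\Pi:\p_\V\to T_\V$ with $D\iota\Pi=D$ on $\p_\V$. Then
\begin{equation}\label{H}
H_0=\partial\,\Pi\,\partial^{-1}\,\Pi^*\,\partial,\qquad H_1=\partial\,\omega^{-1}\partial
\end{equation}
are compatible Poisson structures.
\end{lemma}

\begin{proof}
First let $C$ range over all of $\g$, and work with differential polynomials.
For every $z\in\CC$ the operator $\partial-zD$ is Poisson, being the structure of an affine
Poisson vertex algebra \cite{BDSK09}. Hence its inverse satisfies \eqref{sympl}.
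This identity is linear in $S$, so it also holds for $(\partial-zD)^{-1}-\partial^{-1}$.

Extend $u_1,\dots,u_n$ to affine coordinates on $\g$, with the additional coordinates vanishing on $M$.
Setting those coordinates and their derivatives to zero commutes with $\partial$, and with
$\partial/\partial u_i^{(m)}$ for $i\leq n$. Taking $i,j,k\leq n$, we find that \eqref{sympl} holds on $M$ for
$$
S_z=\sum_{k\geq1}z^k\,\iota^*\partial^{-1}(D\partial^{-1})^k\iota
=\partial^{-1}\Big(\sum_{k\geq1}\zeta^k\,\iota^*E(\partial^{-1}E)^{k-1}\iota\Big)\partial^{-1},
\qquad \zeta=z^r .
$$
For $r=2$ the odd powers of $z$ drop out, because $D$ interchanges the orthogonal spaces $\p$ and $\kk$.

Next, $E\iota\Pi=E$, and taking adjoints gives $\Pi^*\iota^*E=E$. Thus
\begin{equation}\label{E}
E=\Pi^*\omega\,\Pi .
\end{equation}
Put $G=\Pi\partial^{-1}\Pi^*$. Since $\Pi\iota=1$, the sum in parentheses equals
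$$
\sum_{k\geq1}\zeta^k\omega(G\omega)^{k-1}=\zeta\,(\omega^{-1}-\zeta G)^{-1}.
$$
The series converges because $G\omega$ has negative order. Therefore
$S_z=\zeta(H_1-\zeta H_0)^{-1}$. For $\zeta\neq0$ this operator is rational and invertible, so
$H_1-\zeta H_0$ is Poisson by Theorem \ref{dsk}. The Jacobi identity for $H_1-\zeta H_0$ is a quadratic polynomial in
$\zeta$, and the vanishing of its three coefficients is the claim.
\end{proof}

\section{The Lenard-Magri scheme for a homogeneous pair}\label{sec3}

We grade $\V$ by $\deg\mathcal O(U)=0$ and $\deg u_i^{(k)}=k$, and we let $\deg\partial=1$.
The variational derivative $\delta:\V/\partial\V\to T^*_\V$ preserves the degree.
Since $U$ is convex, the homotopy formula \cite{Olv93} gives two facts:
the kernel of $\delta$ is $\tint\CC$, and every $\xi\in T^*_\V$ with self-adjoint
Fr\'echet derivative lies in the image of $\delta$.

In this section $H_0,H_1$ are any compatible local Poisson structures. Their brackets are
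$\{\tint f,\tint g\}_a=\tint\langle\delta g,H_a\delta f\rangle$, and
$\tint f\mapsto H_a\delta f$ is a homomorphism to the Lie algebra $T_\V$ of evolutionary vector fields.
A \emph{Casimir} of $H_0$ is a functional $\tint g$ with $H_0\delta g=0$.
By a \emph{Lenard-Magri sequence} we mean a finite or infinite sequence with
$$
H_0\delta h_0=0,\qquad H_0\delta h_{k+1}=H_1\delta h_k .
$$
As in \cite{DSKT14}, we call $H_0$ \emph{strongly skew-adjoint} if $\Ker H_0$ consists of variational
derivatives, and the image of $H_0$ is the orthogonal complement of $\Ker H_0$ for the pairing
$\tint\langle\xi,P\rangle$.

\begin{lemma}[{\cite[Lem.~2.1]{DSKT14}, \cite[Thm.~2.7]{BDSK09}}]\label{dskt}
Let $\tint h_0,\dots,\tint h_k$ be a Lenard-Magri sequence.
\begin{enumerate}[(a)]
\item If $\tint g$ is a Casimir of $H_0$, so is $\{\tint h_k,\tint g\}_1$.
\item The $\tint h_j$ are in involution, for both brackets, with all terms of any infinite
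Lenard-Magri sequence.
\item If $H_0$ has invertible leading coefficient and $H_0\xi=H_1\delta h_k$, then $\xi$ has
self-adjoint Fr\'echet derivative.
\end{enumerate}
\end{lemma}

Part (a) is the central observation of \cite{DSKT14}. In the Lie superalgebra of variational
polyvector fields, with $h_{-1}=0$, it is the identity
$[H_0,[[H_1,h_k],g]]=-[[H_1,[H_1,h_{k-1}]],g]=0$.

\begin{proposition}\label{LM}
Let $H_0$ and $H_1$ be homogeneous of degrees $1$ and $2$. Suppose that $H_0$ is strongly skew-adjoint,
that its leading coefficient is invertible, and that $\Ker H_0$ lies in degree $0$. Then every Casimir
$\tint h_0$ of degree $0$ starts an infinite Lenard-Magri sequence with $\deg h_k=k$.
\end{proposition}

\begin{proof}
Suppose that $h_0,\dots,h_k$ have been found. Every element of $\Ker H_0$ has the form $\delta g$ with $\deg g=0$.
The bracket $\{\tint h_k,\tint g\}_1$ has degree $k+2>0$. By Lemma \ref{dskt}(a), its variational
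derivative lies in $\Ker H_0$, so it is zero. Hence the bracket itself is zero.
Thus $H_1\delta h_k$ is orthogonal to $\Ker H_0$, and it equals $H_0\xi$ for some $\xi$ of degree $k+1$.
By Lemma \ref{dskt}(c), $\xi=\delta h_{k+1}$ with $\deg h_{k+1}=k+1$.
\end{proof}

For operators of Dubrovin-Novikov type, this can also be deduced from Getzler's
vanishing theorem for Poisson cohomology \cite{Get02}.

\section{The bi-Poisson structure of the associativity equations}\label{sec4}

Let $V=\CC^N$, with basis $e=e_1,e_2,\dots,e_N$. Let $\g=\operatorname{End}V$ and
$\langle X,Y\rangle=\tr XY$. We treat two cases together:
\begin{enumerate}
\item[(O)] $r=1$ and $\p=\g$;
\item[(W)] $r=2$, and $\p$, $\kk$ consist of the operators with $X^\dagger=X$ and $X^\dagger=-X$
respectively, where $X^\dagger$ is the adjoint for $\eta$.
\end{enumerate}
They will correspond to \eqref{oae} and \eqref{wdvv}. In both cases the map $\p\to V$, $X\mapsto Xe$, is onto. Put
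$$
M=\{C\in\p\mid Ce=e_2\},\qquad T=\{X\in\p\mid Xe=0\},\qquad n=\dim M=N(N-1)/r .
$$

Call $C\in M$ \emph{generic} if its spectrum is simple and $e$ is a cyclic vector for it.
To see that generic points exist, take a basis of $V$ in which all coordinates $a_i$ of $e$ are non-zero and
all minors $a_ib_j-a_jb_i$, $i\neq j$, are non-zero, where $b_i$ are the coordinates of $e_2$.
Then $\operatorname{diag}(b_i/a_i)$ is generic. In case (W) the basis can be chosen orthonormal,
since each condition defines a non-empty open subset of the irreducible group $SO(V)$.

Fix a generic $C^\circ\in M$ and a small ball in $\g$ centered at $C^\circ$.
Let $U$ be its intersection with $M$.
The eigenvalues $\lambda_i$ and the spectral projectors $\pi_i$ of $C$ are holomorphic on $U$, and
$$
\A:=\Ker D=\V\pi_1\oplus\dots\oplus\V\pi_N\subset\p_\V .
$$
As $e$ is cyclic, for each $v\in V$ there is a unique $C_v\in\A$ with $C_ve=v$.
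It depends rationally on $C$. We put $K_v=C_v'\in T_\V$, and we write $C_\alpha,K_\alpha$ when $v=e_\alpha$.
In particular $C_1=1$, $C_2=C$ and $K_1=0$.

Let $Z^\alpha\in\p$ be the element for which $\langle Z^\alpha,X\rangle$ is the $\alpha$-th coordinate of $Xe$,
for all $X\in\p$. The $Z^\alpha$ form a basis of $T^\perp\subset\p$. We have $\p_\V=T_\V\oplus\A$, and the projection on $T_\V$ is
\begin{equation}\label{Pi}
\Pi X=X-\sum_\alpha\langle Z^\alpha,X\rangle\,C_\alpha .
\end{equation}
In case (O), $Z^\alpha$ is the matrix unit $E_{1\alpha}$, and $Z^\alpha e=\delta^\alpha_1e$.
In case (W), $Z^\alpha$ is the self-adjoint part of $E_{1\alpha}$, and
$2Z^\alpha e=\delta^\alpha_1e+\eta_{11}\sum_\beta\eta^{\alpha\beta}e_\beta$. Hence, for $\alpha,\beta\geq2$,
\begin{equation}\label{c}
c^{\alpha\beta}:=\langle Z^\alpha,Z^\beta\rangle=
\begin{cases}0&\text{in case (O)},\\ \frac12\eta_{11}\eta^{\alpha\beta}&\text{in case (W)}.\end{cases}
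\end{equation}

\begin{theorem}\label{pair}
\begin{enumerate}[(a)]
\item Formulas \eqref{H} and \eqref{Pi} define compatible Poisson structures $H_0,H_1$.
\item We have
\begin{equation}\label{H0}
H_0=\Pi\Pi^*\partial+\Pi'\Pi^*-\sum_{\alpha,\beta\geq2}c^{\alpha\beta}K_\alpha\,\partial^{-1}K_\beta^T,
\end{equation}
and $\Pi\Pi^*$ is invertible. So $H_0$ is of Ferapontov type. It is local in case (O), and in case (W) if
$\eta_{11}=0$.
\item $H_1$ is local and homogeneous of degree $r+1$. In case (W) the map $\psi=D\iota:T_\V\to\kk_\V$
is invertible, and $H_1$ has the canonical form
\begin{equation}\label{H1}
H_1=-\partial\,\psi^{-1}\,\partial\,(\psi^*)^{-1}\,\partial .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
In case (O), at each point of $U$ the space $T$ is a complement to the radical of the skew form
$\langle X,DY\rangle$. So $\omega$ is an invertible matrix over $\mathcal O(U)$.
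In case (W), $\psi$ is injective at each point and $\dim T=\dim\kk$. So $\psi$ is invertible, and so is
$\omega=-\psi^*\partial^{-1}\psi$. This gives (c). Since $D\A=0$, Lemma \ref{key} applies and gives (a).

From $\partial\Pi\partial^{-1}=\Pi+\Pi'\partial^{-1}$ and $\Pi^*\partial=\partial\Pi^*-(\Pi')^*$ we get
$$
H_0=\Pi\Pi^*\partial+\Pi'\Pi^*-\Pi'\partial^{-1}(\Pi')^* .
$$
Substituting $\Pi'=-\sum_{\alpha\geq2}K_\alpha\langle Z^\alpha,\cdot\,\rangle$ gives \eqref{H0}.
Finally, $\Pi^*$ identifies $T^*_\V$ with $\A^\perp\subset\p_\V$. The trace form is non-degenerate
on $\A^\perp$ because $\langle\pi_i,\pi_j\rangle=\delta_{ij}$. Hence $\Pi\Pi^*$ is invertible.
\end{proof}

\begin{remark}
In case (W) put $F_{\alpha\beta\gamma}=\eta(C_\alpha e_\beta,e_\gamma)$, and use the coordinates
$u_{\alpha\beta}=F_{2\alpha\beta}$ with $2\leq\alpha\leq\beta$. By \eqref{Pi}, the entry of $2\Pi\Pi^*$ in row
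$\alpha\beta$ and column $\gamma\delta$ is
\begin{align*}
&\eta_{\alpha\beta}\eta_{\gamma\delta}+\eta_{\alpha\gamma}\eta_{\beta\delta}+\eta_{\alpha\delta}\eta_{\beta\gamma}
+\eta_{11}\sum_{\mu,\nu}F_{\alpha\beta\mu}\eta^{\mu\nu}F_{\nu\gamma\delta}\\
&-\eta_{1\alpha}F_{\beta\gamma\delta}-\eta_{1\beta}F_{\alpha\gamma\delta}
-\eta_{1\gamma}F_{\alpha\beta\delta}-\eta_{1\delta}F_{\alpha\beta\gamma}.
\end{align*}
For $N=3$ and antidiagonal $\eta$, this is a constant multiple of the metric in \cite{FGMN97}.
Factorizations of the shape \eqref{H1} for third order operators go back to \cite{BP01}.
\end{remark}

\section{Casimirs of the first order structure}\label{sec5}

When $H_0$ is non-local, the equation $H_0\xi=P$ has its customary meaning: there are $\phi_\beta\in\V$ with
$\phi_\beta'=\langle\xi,K_\beta\rangle$, and \eqref{H0} gives $P$ when
$\partial^{-1}\langle\xi,K_\beta\rangle$ is replaced by $\phi_\beta$.

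Call $Y\in\p_\V$ \emph{admissible} if $Y'\in\A^\perp$. Constants are admissible. So are the $\pi_i$,
since $\pi_i'=\pi_i\pi_i'+\pi_i'\pi_i$ implies $\pi_j\pi_i'\pi_j=0$ for all $j$.

\begin{proposition}\label{cas}
\begin{enumerate}[(a)]
\item If $Y$ is admissible, then $H_0(\iota^*Y)=(\Pi Y)'$.
\item We have $H_0\delta\lambda_i=0$, and $H_0\delta\langle X,C\rangle=-K_{Xe}$ for $X\in\p$.
\item Assume case (O), or case (W) with $\eta_{11}=0$, and let $\q=\{X\in\p\mid Xe\in\CC e\}$.
Then $\Ker H_0$ is spanned by $\iota^*\q$ and $\delta\lambda_1,\dots,\delta\lambda_{N-1}$,
and $H_0$ is strongly skew-adjoint.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\xi=\iota^*Y$ and $\phi_\alpha=\langle Y,C_\alpha\rangle$. Then
$Y=\Pi^*\xi+\sum_\alpha\phi_\alpha Z^\alpha$, as both sides have the same pairings with $T$ and with the $C_\alpha$.
Admissibility gives $Y'=\Pi^*\xi'$ and $\phi_\alpha'=\langle\xi,K_\alpha\rangle$. Therefore
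$$
(\Pi Y)'=\Pi\Pi^*\xi'+\Pi'\Pi^*\xi+\sum_\alpha\phi_\alpha\Pi'Z^\alpha .
$$
Here $\Pi'Z^\alpha=-\sum_{\beta\geq2}\langle Z^\alpha,Z^\beta\rangle K_\beta$, so the terms with $\alpha\geq2$
give the last term of \eqref{H0}. Under the assumption of (c), we have $Z^1e\in\CC e$, and the term with $\alpha=1$ is zero.
Otherwise $\eta_{11}\neq0$, and the matrix $(c^{\alpha\beta})_{\alpha,\beta\geq2}$ is invertible, since
$\det(\eta^{\alpha\beta})_{\alpha,\beta\geq2}=\eta_{11}/\det\eta$. As $\phi_1$ is a constant, the term with
$\alpha=1$ is then absorbed by adding constants to $\phi_2,\dots,\phi_N$. This proves (a).
Part (b) is the case $Y=\pi_i$ or $Y=X$, because $\delta\lambda_i=\iota^*\pi_i$ and $\Pi\pi_i=0$.

In the situation of (c) we have $T^\perp\subset\q$, so $\dim\iota^*\q=n+1-N$. Let $y_1,\dots,y_n$ be the functions
$\lambda_1,\dots,\lambda_{N-1}$ together with the $\langle X,C\rangle$, where $\iota^*X$ runs over a basis of $\iota^*\q$.
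A vector of $T$ annihilated by all the $dy_j$ at some point is orthogonal to $\q=T\oplus\CC1$ and to
$\pi_1,\dots,\pi_{N-1}$. These span $\p$, so the vector is zero. Thus the Jacobian matrix $J$ of the $y_j$
is invertible on $U$.

By (b), the first order operator $JH_0J^*$ kills constant vectors, so it has the form $\gamma\partial$.
The matrix $\gamma$ is invertible by Theorem \ref{pair}(b), and constant by skew-adjointness.
Hence $\Ker H_0=J^*\CC^n$ is spanned by the $\delta y_j$.
If $P$ is orthogonal to this kernel, then $JP=Q'$ for some $Q\in\V^n$, and $P=H_0(J^*\gamma^{-1}Q)$.
\end{proof}

\section{The integrable hierarchy and its equations of lowest order}\label{sec6}

A solution of \eqref{wdvv} gives operators with entries
$(C_\alpha)^\gamma_\beta=\sum_\mu\eta^{\gamma\mu}F_{\alpha\beta\mu}$. A solution of \eqref{oae} gives operators
with entries $(C_\alpha)^\gamma_\beta=F^\gamma_{\alpha\beta}$. In both cases the $C_\alpha$ lie in $\p$, commute, and satisfy
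$C_\alpha e=e_\alpha$. Where $C=C_2$ is generic, they are therefore the functions of $C$ defined in Section \ref{sec4}.
With $x=t^2$, the equality of mixed derivatives reads
\begin{equation}\label{flows}
\frac{dC}{dt^\alpha}=K_\alpha=\partial\,C_\alpha(C),\qquad \alpha=3,\dots,N .
\end{equation}
In case (W) these are the systems of conservation laws studied in \cite{FM97,VV21}.

Let $B=xC^\circ+b$ be a potential, with $b$ taking values in $T$ and $B'=C$. As in \cite{FGMN97,FPV18},
a Hamiltonian $\tint g$ for $H_1$ may depend on $B$. In that case $\delta g$ is defined by
$(\delta g)'=-\delta g/\delta b$, so that $H_1\delta g=-\partial\,\omega^{-1}(\delta g/\delta b)$.

\begin{theorem}\label{main}
The following statements hold in case (O), and in case (W) for every $\eta$.
\begin{enumerate}[(a)]
\item The equations \eqref{flows} are bi-Hamiltonian. If $X\in\p$ and $Xe=v$, then
$$
K_v=-H_0\,\delta\langle X,C\rangle=H_1\delta g_X,\qquad
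g_X=\begin{cases}\frac12\langle X,[B,C]\rangle&\text{in case (O)},\\[2pt]
-\frac13\langle X,[B,[B,C]]\rangle&\text{in case (W)}.\end{cases}
$$
\item For $1\leq i\leq N-1$ and $k=0,r,2r,\dots$ there are $h_{i,k}\in\V$ of degree $k$, with
$h_{i,0}=\lambda_i$ and
$$
H_1\delta h_{i,k}=H_0\delta h_{i,k+r}=:P_{i,k+r}\in T_\V .
$$
\item The vector fields $K_v$ and $P_{i,k}$ commute with each other, and they preserve all the functionals
$\tint u_j$ and $\tint h_{i,k}$. These functionals are in involution for both brackets.
\item For each $k=r,2r,\dots$, every non-trivial linear combination of $P_{1,k},\dots,P_{N-1,k}$ has differential order $k+1$.
\item The functionals $\tint1$, $\tint u_j$ and $\tint h_{i,k}$ form a basis of the space of all elements of
$\V/\partial\V$ conserved by the equations \eqref{flows}.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{sec7}

We need three lemmas. The first constructs the sequences in case (O), in a matrix form that can be restricted.
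The second carries them over to case (W). The third bounds the number of integrals of motion.

\begin{lemma}\label{lemO}
Parts (b) and (c) hold in case (O). Moreover, there are admissible $R_{i,k}\in\g_\V$ of degree $k$ such that
\begin{equation}\label{R}
R_{i,0}=\pi_i,\qquad \iota^*R_{i,k}=\delta h_{i,k},\qquad [C,R_{i,k+1}]=R_{i,k}' .
\end{equation}
\end{lemma}

\begin{proof}
By Theorem \ref{pair} and Proposition \ref{cas}, we can apply Proposition \ref{LM} with $h_0=\lambda_i$.
This proves (b). The $\tint h_{i,k}$ are in involution by Lemma \ref{dskt}(b).
For either structure, the Hamiltonian vector field of each $\tint h_{i,k}$ and each $\tint u_j$ is a total derivative.
So all these functionals are also in involution with the $\tint u_j$. Their vector fields therefore commute,
and by Proposition \ref{cas}(b) they include the $K_v$. This proves (c).

Fix $i$ and write $\xi_k=\delta h_{i,k}$. For $k\geq1$, part (c) gives
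$\langle\xi_k,K_\alpha\rangle=\phi_\alpha'$ with $\phi_\alpha$ of degree $k$. Put
$R_{i,k}=\Pi^*\xi_k+\sum_\alpha\phi_\alpha Z^\alpha$. Then $\iota^*R_{i,k}=\xi_k$ and
$\langle R_{i,k},C_\alpha\rangle=\phi_\alpha$. Differentiating the last equation shows that $R_{i,k}$ is admissible.

By Proposition \ref{cas}(a), the recursion now reads $(\Pi R_{i,k+1})'=(\omega^{-1}\xi_k')'$ for $k\geq0$.
The derivative is injective in positive degree, so $\Pi R_{i,k+1}=\omega^{-1}\xi_k'$.
Applying $\Pi^*\omega$ and using \eqref{E}, we get $DR_{i,k+1}=\Pi^*\xi_k'=R_{i,k}'$.
\end{proof}

\begin{lemma}\label{lemW}
Parts (b) and (c) hold in case (W). The densities are the restrictions to self-adjoint $C$ of the
$h_{i,k}$ of case (O) with $k$ even, and $P_{i,k}=(\Pi R_{i,k})'$.
\end{lemma}

\begin{proof}
Restrict \eqref{R} to self-adjoint $C$, and drop the index $i$. We claim that
$\tilde R_k:=(-1)^kR_k^\dagger$ equals $R_k$. This is true for $k=0$. The $\tilde R_k$ are admissible and
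satisfy $[C,\tilde R_{k+1}]=\tilde R_k'$. So if $\tilde R_k=R_k$, then
$\tilde R_{k+1}-R_{k+1}=\sum_ja_j\pi_j$ with $a_j\in\V$ of degree $k+1$. Admissibility gives $a_j'=0$, hence $a_j=0$.

Let $k$ be even. By the claim, $R_k,R_{k+2}\in\p_\V$ and $R_{k+1}\in\kk_\V$.
Variational derivatives commute with restriction to an affine subspace, so $\delta h_k=\iota^*R_k$ also in case (W).
Thus $(\delta h_k)'=\iota^*DR_{k+1}=-\psi^*R_{k+1}$. By \eqref{H1} and Proposition \ref{cas}(a),
$$
H_1\delta h_k=(\psi^{-1}R_{k+1}')'=(\psi^{-1}DR_{k+2})'=(\Pi R_{k+2})'=H_0\delta h_{k+2},
$$
which is (b).

The projection $\Pi$ of case (W) is the restriction of that of case (O). Hence the vector fields
$K_v$ and $P_{i,k}$ of case (O), with $k$ even, are tangent to the self-adjoint matrices, and they restrict to those of case (W).
Commutativity and conservation pass to the restriction. The Hamiltonian vector fields of the functionals in (c),
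for either structure, are linear combinations of the $K_v$ and $P_{i,k}$. So these functionals are in involution.
\end{proof}

The next lemma is a resonance argument in the manner of Zakharov and Schulman \cite{ZS88}.
Let $I_d$ be the space of functionals of degree $d$ conserved by all the $K_v$.
For $d=0$ we take this space modulo the affine functions, which are always conserved.

\begin{lemma}\label{bound}
We have $\dim I_d\leq N-1$. In case (W), $I_d=0$ for odd $d$.
\end{lemma}

\begin{proof}
We work in an eigenbasis of $C^\circ$, chosen orthonormal in case (W). Since $T$ is a complement to the diagonal
matrices, the off-diagonal entries $w_{ab}$ of $C$ are affine coordinates on $M$ centered at $C^\circ$.
Let $X_{ab}$ be the dual basis of $T$. In case (W) we have $w_{ab}=w_{ba}$ and $X_{ab}=X_{ba}$.
We call the unordered pair $\{a,b\}$ the \emph{type} of $X_{ab}$.

In this proof, $\lambda_a$ and $\mu_a$ denote the eigenvalues of $C$ and $C_v$ at the point $C^\circ$.
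The $\mu_a$ can be prescribed freely by the choice of $v$. Choose them so that the numbers
$s_{ab}=(\mu_a-\mu_b)/(\lambda_a-\lambda_b)$ are distinct for distinct types.
The $(a,b)$ entry of $[C,C_v]=0$ gives $(C_v)_{ab}=s_{ab}w_{ab}+q_{ab}(w)+O(w^3)$, where
\begin{equation}\label{q}
q_{ab}(w)=w_{ab}\,\ell_{ab}(w)+\sum_{c\neq a,b}\frac{s_{ac}-s_{cb}}{\lambda_a-\lambda_b}\,w_{ac}w_{cb}
\end{equation}
and $\ell_{ab}$ is linear. We regard $q$ as a quadratic map $T\to T$, and put $q(X,Y)=q(X+Y)-q(X)-q(Y)$.

Let $f$ be a differential polynomial in $w$, of polynomial degree $m\geq1$. For $k_1+\dots+k_m=0$,
define the symbol $\hat f(X_1,k_1;\dots;X_m,k_m)$ as the coefficient of $\epsilon_1\cdots\epsilon_m$ in the value of $f$ at
$w=\sum_j\epsilon_jX_j\exp(k_jx)$. The symbol vanishes identically if and only if $f$ is a total derivative \cite{GD75}.

Let $\tint h$ be a non-zero element of $I_d$. Expand $h=\sum_mh_m$ at $C^\circ$ by polynomial degree in $w$ and its derivatives.
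Subtracting an affine function and total derivatives, we may assume that the first non-zero term
$h_m$ has $m\geq2$ and $\hat h_m\neq0$. Indeed, otherwise $\delta h$ would be constant by analyticity.
Take the $X_j$ among the basis vectors, and let $s_j$ be the number attached to the type of $X_j$.
In polynomial degrees $m$ and $m+1$, conservation by $K_v$ says
\begin{gather}
\Big(\sum_js_jk_j\Big)\hat h_m=0,\label{res1}\\
\Big(\sum_js_jk_j\Big)\hat h_{m+1}
+\sum_{j<l}(k_j+k_l)\,\hat h_m\big(q(X_j,X_l),k_j+k_l;\ \dots\big)=0,\label{res2}
\end{gather}
where the dots stand for the remaining $m-1$ arguments. By \eqref{res1}, $\hat h_m$ vanishes unless all its arguments have the same type.

Let $a,b,c$ be distinct, and put $k_{ab}=z(\lambda_a-\lambda_b)$ with $z\neq0$. In \eqref{res2} take as first two arguments
$(X_{ac},k_{ac})$ and $(X_{cb},k_{cb})$. Take the other $m-1$ arguments of type $\{a,b\}$, with arbitrary exponents of sum $k_{ba}$.
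Then
$$
\sum_js_jk_j=z\big((\mu_a-\mu_c)+(\mu_c-\mu_b)+(\mu_b-\mu_a)\big)=0,
$$
so $\hat h_{m+1}$ drops out.

Suppose that $m\geq3$. Only the term $(j,l)=(1,2)$ leaves $m-1$ arguments of a single type.
By \eqref{q}, equation \eqref{res2} becomes $z(s_{ac}-s_{cb})\,\hat h_m(X_{ab},k_{ab};\dots)=0$.
As $a$, $b$ and $z\neq0$ are arbitrary, $\hat h_m=0$, a contradiction. Hence $m=2$.
This shows that $\tint h\mapsto\hat h_2$ is injective on $I_d$.

For $m=2$, put $f_{ab}(z)=\hat h_2(X_{ab},k_{ab};X_{ba},k_{ba})$. It is symmetric in $a,b$, and it is a multiple of $z^d$.
Taking $X_{ba}$ as the third argument, we get
\begin{equation}\label{three}
(s_{ac}-s_{cb})f_{ab}+(s_{cb}-s_{ba})f_{ca}+(s_{ba}-s_{ac})f_{bc}=0 .
\end{equation}
In case (O) we can also take $X_{ab}$ as the third argument. By \eqref{q}, only the term $(j,l)=(1,2)$ then survives, and
$\hat h_2(X_{ab},k;X_{ab},-k)=0$. So in both cases $\hat h_2$ is determined by the $f_{ab}$.
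By \eqref{three} with $c=1$, it is determined by $f_{12},\dots,f_{1N}$, and $\dim I_d\leq N-1$.
In case (W), $X_{ab}=X_{ba}$ makes $f_{ab}$ even in $z$, so $f_{ab}=0$ for odd $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first equality in (a) is Proposition \ref{cas}(b). For the second, note that $K_v=-(\Pi X)'$. So it suffices to check that
$\omega^{-1}(\delta g_X/\delta b)=\Pi X$. In case (O), integration by parts gives
$\delta g_X/\delta b=\iota^*[C,X]=\omega\Pi X$. In case (W), the variational derivative of
$\langle[X,B],[B,C]\rangle$ with respect to $b$ is
$$
\iota^*\Big([[B,C],X]+[C,[X,B]]-[[X,C],B]-[[X,B],C]\Big)=-3\,\iota^*[C,[B,X]],
$$
by the Jacobi identity. Hence $\delta g_X/\delta b=-\psi^*[B,X]$. Applying
$\omega^{-1}=-\psi^{-1}\partial(\psi^*)^{-1}$ gives $\psi^{-1}[C,X]=\Pi X$, as required.

Parts (b) and (c) are Lemmas \ref{lemO} and \ref{lemW}.

For (d), differentiate $[C,\pi_i]=0$. For $a\neq b$ this gives
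$(\lambda_a-\lambda_b)\,\pi_a\pi_i'\pi_b=(\delta_{ia}-\delta_{ib})\,\pi_aC'\pi_b$.
By \eqref{R} and induction on $k\geq1$,
\begin{equation}\label{lead}
\pi_aR_{i,k}\pi_b=\frac{\delta_{ia}-\delta_{ib}}{(\lambda_a-\lambda_b)^{k+1}}\,\pi_aC^{(k)}\pi_b
+\text{terms of order less than }k .
\end{equation}
The map $X\mapsto\pi_aX\pi_b$ vanishes on $\A$, so it is unchanged by $\Pi$ and it is non-zero on $T$.
If $P=\sum_{i<N}c_iP_{i,k}$ and $c_a\neq0$, then \eqref{lead} shows that $\pi_aP\pi_N$ has order $k+1$.
The order of $P$ cannot be larger, since $\deg P=k+1$.

For (e), note that $K_1=0$ and that $K_2=C'$ conserves every functional. The $K_v$ are homogeneous, so we may argue degree by degree.
For $k=r,2r,\dots$ the $N-1$ functionals $\tint h_{i,k}$ are linearly independent by (d).
Suppose that $\sum_{i<N}c_i\lambda_i$ is affine. Then $\sum_ic_i\pi_i'$ is orthogonal to both $T$ and $\A$, so it is zero.
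The formula for $\pi_a\pi_i'\pi_N$ then gives $c_a=0$ for all $a$.
We have thus found $N-1$ independent elements of $I_d$ for each $d$ divisible by $r$.
Lemma \ref{bound} shows that there are no others.
\end{proof}

\begin{remark}
The last relation in \eqref{R} is the familiar recursion for the resolvent of $\partial-zC$, the Lax operator of
\cite{Dub96}. So the $h_{i,k}$ can also be obtained by formal diagonalization of that operator,
as was done for $N=3$ in \cite{FGMN97}. A functional of degree $2$ is determined by the leading term of its
variational derivative, so \eqref{lead} gives
$$
\tint h_{i,2}=-\int\sum_{j\neq i}\frac{\tr(\pi_iC'\pi_jC')}{(\lambda_i-\lambda_j)^3}\,.
$$
\end{remark}

\begin{remark}
The systems \eqref{flows} are locally equivalent to the associativity equations wherever $C$ is generic.
Indeed, by Theorem \ref{main}(c) the element $dC_\beta/dt^\alpha-dC_\alpha/dt^\beta$ is killed by $\partial$.
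It has degree $1$, so it is zero. Also $C_\alpha e_\beta=C_\alpha C_\beta e=C_\beta e_\alpha$.
By the Poincar\'e lemma, a common solution of \eqref{flows} therefore comes from a solution of \eqref{oae} or \eqref{wdvv}.
\end{remark}

\begin{thebibliography}{FGMN97}

\bibitem[BP01]{BP01} A.V. Balandin, G.V. Potemin,
\emph{On non-degenerate differential-geometric Poisson brackets of third order},
Russian Math. Surveys 56 (2001).

\bibitem[BDSK09]{BDSK09} A. Barakat, A. De Sole, V.G. Kac,
\emph{Poisson vertex algebras in the theory of Hamiltonian equations}, Jpn. J. Math. 4 (2009).

\bibitem[CLV20]{CLV20} M. Casati, P. Lorenzoni, R. Vitolo,
\emph{Three computational approaches to weakly nonlocal Poisson brackets}, Stud. Appl. Math. 144 (2020).

\bibitem[DSK13]{DSK13} A. De Sole, V.G. Kac,
\emph{Non-local Poisson structures and applications to the theory of integrable systems},
Jpn. J. Math. 8 (2013).

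\bibitem[DSKT14]{DSKT14} A. De Sole, V.G. Kac, R. Turhan,
\emph{A new approach to the Lenard-Magri scheme of integrability}, Comm. Math. Phys. 330 (2014).

\bibitem[Dub96]{Dub96} B. Dubrovin,
\emph{Geometry of 2D topological field theories}, Lecture Notes in Math. 1620, Springer, 1996.

\bibitem[Fer91]{Fer91} E.V. Ferapontov,
\emph{Differential geometry of nonlocal Hamiltonian operators of hydrodynamic type},
Funct. Anal. Appl. 25 (1991).

\bibitem[FGMN97]{FGMN97} E.V. Ferapontov, C.A.P. Galv\~ao, O.I. Mokhov, Y. Nutku,
\emph{Bi-Hamiltonian structure of equations of associativity in 2-d topological field theory},
Comm. Math. Phys. 186 (1997).

\bibitem[FM97]{FM97} E.V. Ferapontov, O.I. Mokhov,
\emph{On the Hamiltonian representation of the associativity equations},
in: Algebraic Aspects of Integrable Systems, Birkh\"auser, 1997.

\bibitem[FPV18]{FPV18} E.V. Ferapontov, M.V. Pavlov, R. Vitolo,
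\emph{Systems of conservation laws with third-order Hamiltonian structures}, Lett. Math. Phys. 108 (2018).

\bibitem[GD75]{GD75} I.M. Gelfand, L.A. Dikii,
\emph{Asymptotic behaviour of the resolvent of Sturm-Liouville equations and the algebra of the
Korteweg-de Vries equations}, Russian Math. Surveys 30 (1975).

\bibitem[Get02]{Get02} E. Getzler,
\emph{A Darboux theorem for Hamiltonian operators in the formal calculus of variations},
Duke Math. J. 111 (2002).

\bibitem[LOV26]{LOV26} P. Lorenzoni, S. Opanasenko, R. Vitolo,
\emph{Compatible pairs of Hamiltonian operators of the first and third orders}, arXiv:2602.14739.

\bibitem[Olv93]{Olv93} P.J. Olver,
\emph{Applications of Lie Groups to Differential Equations}, 2nd ed., Springer, 1993.

\bibitem[OV25]{OV25} S. Opanasenko, R. Vitolo,
\emph{On the geometry of WDVV equations and their Hamiltonian formalism in arbitrary dimension},
preprint, 2025.

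\bibitem[PS14]{PS14} M.V. Pavlov, A. Sergyeyev,
\emph{Oriented associativity equations and symmetry consistent conjugate curvilinear coordinate nets},
J. Geom. Phys. 85 (2014).

\bibitem[PV15]{PV15} M.V. Pavlov, R. Vitolo,
\emph{On the bi-Hamiltonian geometry of WDVV equations}, Lett. Math. Phys. 105 (2015).

\bibitem[PV19]{PV19} M.V. Pavlov, R. Vitolo,
\emph{Bi-Hamiltonian structure of the oriented associativity equation}, J. Phys. A 52 (2019).

\bibitem[VV21]{VV21} J. Va\v s\'\i\v cek, R. Vitolo,
\emph{WDVV equations and invariant bi-Hamiltonian formalism}, J. High Energy Phys. 08 (2021), 129.

\bibitem[ZS88]{ZS88} V.E. Zakharov, E.I. Schulman,
\emph{On additional motion invariants of classical Hamiltonian wave systems}, Physica D 29 (1988).

\end{thebibliography}

\end{document}
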